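\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}
\title{Transparency to all orders for slow atoms crossing collective vacuum-induced potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An ultraslow excited atom is partly reflected by the vacuum of a cavity. Placing $N-1$ ground-state atoms in the
mode was predicted to lower the probability of a failed passage to order $1/N$. We treat this scattering problem
with controlled errors for any smooth mode, unequal couplings and cavity decay. The failure probability is then of
order $1/N^{2}$, and we give its coefficient. In a lossless Gaussian mode, a small detuning lowers it below any
prescribed power of $1/N$ at a chosen velocity. Shaping the phase of a sech mode does so for all tunneling
energies at once, from an arbitrarily small power of $1/N$ up to half of the collective coupling energy. In a long
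cavity, one ground-state atom is enough.
\end{abstract}
\maketitle

Cavity quantum electrodynamics gives access to atom-photon couplings that exceed all decay rates \cite{RBH}. For
a sufficiently cold atom the coupling also exceeds the kinetic energy, and the empty mode acts on the motion as a
barrier or as a well, depending on the dressed state \cite{ESBS}. This is the basis of the mazer \cite{SMW}, whose
theory now covers general mode profiles \cite{BS}, detuning \cite{MB} and wave packets \cite{Lar}. Dark states
change this picture. Unexcited atoms inhibit the emission of an excited neighbor \cite{CD,Tok}, and the motion of
atoms in cavity dark states has been studied for pairs \cite{YZM} and for cascade transitions \cite{AA}.
Macovei \cite{Mac} proposed using $N-1$ trapped ground-state atoms to let a slow excited atom through the cavity.
For a rectangular mode he obtained a transmission of at most $(1-1/2N)^{2}$, which tends to one regardless of the
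velocity.

Related work concerns laser-driven $\Lambda$ atoms. There a position-dependent dark state feels a geometric
potential \cite{DO,DGJO}. This potential has been used to design narrow barriers, whose transmission and
nonadiabatic losses were evaluated perturbatively and numerically \cite{Lac,Jen,GSJ}. A dark-state transparency
window was recently observed in atomic collisions \cite{MIT}. It is also known that transitions between smooth,
separated levels are smaller than any power of the adiabatic parameter \cite{Ber}. This has been proved for
multichannel scattering at energies above the potential curves \cite{MN}. Staying in the dark state does not,
however, guarantee transmission, because the geometric potential itself reflects slow atoms.

In this paper we determine that reflection and show how to remove it. We derive a formula for the transmission
probability $P$ that is accurate to any order in the collective coupling and holds for every $N\geq2$. It gives
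$1-P\propto N^{-2}$ for smooth modes, even with cavity decay. It also shows that a resonant cavity reflects the
slowest atoms however large $N$ is. A small detuning removes this threshold and makes the $N^{-2}$ law uniform in
the velocity, which is the best uniform rate for a real mode. Our main result, Eq.~(\ref{all}), passes this limit.
A mode with a suitable phase cancels the reflection to any prescribed order, and the phase does not depend on the
velocity.

The system is a two-level atom of mass $\mu$ and momentum $\hbar\chi$ that crosses a mode of width $L$. The mode,
of frequency $\omega_{c}$, is resonant with $N-1$ fixed ground-state atoms. The moving atom, $l=1$, has transition
frequency $\omega_{c}+\delta$. As in Ref.~\cite{Mac}, we omit dipole-dipole interactions and emission into free
space. In the rotating-wave approximation,
\begin{eqnarray}
H&=&\frac{p_{z}^{2}}{2\mu}+\hbar\omega_{c}\Bigl(a^{\dagger}a+\sum_{l=1}^{N}\sigma_{l}^{+}\sigma_{l}^{-}\Bigr)
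+\hbar\delta\,\sigma_{1}^{+}\sigma_{1}^{-}\nonumber\\
&&+\,\hbar\sum_{l=1}^{N}\bigl(g_{l}\,a\sigma_{l}^{+}+g_{l}^{*}a^{\dagger}\sigma_{l}^{-}\bigr).\label{H}
\end{eqnarray}
Here $g_{1}=gu(z/L)$ with $\max|u|=1$, and the other $g_{l}$ are arbitrary constants. We put
\begin{equation*}
G^{2}=\sum_{l\geq2}|g_{l}|^{2},\quad \eta=\frac{g}{G},\quad s=\eta u,\quad \rho=1+|s|^{2},
\end{equation*}
and assume $\eta\leq1$. For equal couplings $\eta^{2}=1/(N-1)$. For unequal ones, $N-1$ is to be read as
$\eta^{-2}$ below. From now on lengths are measured in units of $L$ and frequencies in units of $\hbar/2\mu L^{2}$.
The wave number is then $k=\chi L$, and $g=(\kappa L)^{2}$, where $\kappa$ is the wave number at which the kinetic
energy equals the single-atom coupling energy.

The excitation is shared by three states. It resides in the moving atom in $|1\rangle$, in the field in
$|0\rangle$, and in the trapped atoms in $|S\rangle=G^{-1}\sum_{l\geq2}g_{l}\sigma_{l}^{+}|{\rm vac}\rangle$.
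Their amplitudes $\Psi=(\psi_{1},\psi_{0},\psi_{S})^{T}$ obey $-\Psi''+V\Psi=k^{2}\Psi$, with
\begin{equation}
V=\begin{pmatrix}0&Gs&0\\ Gs^{*}&-\delta-i\gamma&G\\ 0&G&-\delta\end{pmatrix}.\label{V}
\end{equation}
We have added field decay at the rate $\gamma$. A lost photon never returns, so this accounts fully for Markovian
damping of these amplitudes. The only incoming wave is $e^{ikz}|1\rangle$ from the left, and
$\psi_{1}\to te^{ikz}$ as $z\to+\infty$. The atom is transmitted in its excited state with probability
$P=|t|^{2}$.

The entries $G$ in Eq.~(\ref{V}) persist when the moving atom is outside the mode. The asymptotic channels are
therefore $|1\rangle$ and two polaritons split by $\pm G$. Reference \cite{Mac} treats these three channels as
degenerate, and the difference matters already for its rectangular mode. Take $u=1$ on $[0,1]$, $u=0$ elsewhere,
and $\delta=\gamma=0$. Eliminating the polaritons leaves for $\psi_{1}$ a nonlocal potential on $[0,1]$,
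\begin{equation*}
U(z,x)=-\frac{g^{2}}{4}\Bigl[\frac{e^{-q_{+}|z-x|}}{q_{+}}+\frac{ie^{iq_{-}|z-x|}}{q_{-}}\Bigr],
\end{equation*}
where $q_{\pm}^{2}=G\mp k^{2}$. At fixed $g$ and $k$ its norm is $O(G^{-1/2})$, and direct integration gives
$Ue^{\pm ikz}=O(G^{-1})$. The Born series thus converges for large $G$, and the terms after the first contribute
$O(G^{-2})$. Hence
\begin{eqnarray}
1-P&=&-\frac{1}{k}\,{\rm Im}\iint e^{-ik(z-x)}U\,dz\,dx+O(G^{-2})\nonumber\\
&=&\frac{g^{2}}{2kq_{-}}\sum_{\pm}\frac{\sin^{2}[(q_{-}\pm k)/2]}{(q_{-}\pm k)^{2}}+O(G^{-2})\nonumber\\
&=&\frac{\kappa}{2\chi}\,\frac{1-\cos(\chi L)\cos(\kappa LN^{1/4})}{N^{3/4}}+O(N^{-1}).\qquad\label{mesa}
\end{eqnarray}
The limit $P\to1$ predicted in Ref.~\cite{Mac} survives. But the sharp edges excite the lower polariton, and the
limit is generically approached only as $N^{-3/4}$.

We therefore turn to smooth modes. We assume that $u$, which may be complex, and all its derivatives decay faster
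than any power of $|z|$. We keep $\delta$ in a bounded interval and consider two regimes:
\begin{eqnarray*}
{\rm (a)}&&\gamma=0,\qquad\qquad\quad 0<k^{2}\leq G/2,\\
{\rm (b)}&&1/G\leq\gamma\leq G,\quad\; 0<k^{2}\leq2G.
\end{eqnarray*}
The barrier height is $(G^{2}+g^{2})^{1/2}\leq\sqrt{2}\,G$. Thus regime (a) contains the slow atoms of
Ref.~\cite{Mac}, and regime (b) contains all classically forbidden energies. The only large parameter is
$G=(\kappa L)^{2}\sqrt{N-1}$, and all statements below hold for $G\geq G_{0}$. Unless other parameters are
declared fixed, $G_{0}$, the constants $C$ and the $O$ terms depend only on the bounds on $u$ and $\delta$ and on
the exponents involved. We write $\jb{z}=1+|z|$, and $\|\cdot\|$ denotes the $L^{2}$ norm.

We first need a rough bound on the exact solution, which rules out narrow resonances. The current
${\rm Im}(\Psi^{\dagger}\Psi')$ has derivative $-\gamma|\psi_{0}|^{2}$. The outgoing fluxes and
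$\gamma\|\psi_{0}\|^{2}$ therefore add up to $k$. In regime (b) this gives at once
\begin{equation}
\|\psi_{0}\|\leq\sqrt{k/\gamma}\leq CG^{3/4}.\label{apb}
\end{equation}
In regime (a) we expand $\Psi=c_{d}e_{d}+c_{+}e_{+}+c_{-}e_{-}$ in the local dressed states
\begin{equation*}
e_{d}=\frac{(1,0,-s^{*})^{T}}{\sqrt{\rho}},\qquad e_{\pm}=\frac{(s,\pm\sqrt{\rho},1)^{T}}{\sqrt{2\rho}}.
\end{equation*}
With $q_{\pm}^{2}(z)=G\sqrt{\rho}\mp(k^{2}+\delta)$, which lies between $G/3$ and $2G$, the equations become
\begin{equation*}
c_{d}''+k^{2}c_{d}=R_{d},\qquad c_{\pm}''\mp q_{\pm}^{2}c_{\pm}=R_{\pm}.
\end{equation*}
The right-hand sides come from derivatives of the $e_{j}$ and from the matrix
$\delta(|1\rangle\langle1|-e_{d}e_{d}^{\dagger})$. All of these decay rapidly, so
$|R_{j}|\leq C\jb{z}^{-4}\sum_{l}(|c_{l}|+|c_{l}'|)$.

The two open channels can be integrated from the right. The dark amplitude satisfies
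\begin{equation*}
c_{d}=te^{ikz}+\int_{z}^{\infty}\frac{\sin k(x-z)}{k}R_{d}(x)\,dx,\qquad |t|\leq1.
\end{equation*}
The quantity ${\cal E}=(|c_{-}'|^{2}+q_{-}^{2}|c_{-}|^{2})^{1/2}$ obeys
$|{\cal E}'|\leq C|\rho'|{\cal E}+|R_{-}|$, and the flux balance gives
${\cal E}^{2}(+\infty)\leq2kq_{-}\leq CG$. Let $M=\sup(|c_{+}|+|c_{+}'|)$, which is finite because this channel is
closed, and let $\Gamma=(|c_{d}|+|c_{d}'|+{\cal E})/\jb{z}$. Then
\begin{equation*}
\Gamma(z)\leq C\sqrt{G}+C\int_{z}^{\infty}\frac{\Gamma(x)+M}{\jb{x}^{2}}\,dx .
\end{equation*}
Gronwall's inequality bounds $\Gamma$, and hence $R=\sup|R_{+}|$, by $C(\sqrt{G}+M)$. Since $c_{+}$ vanishes at
both infinities, the maximum principle gives $|c_{+}|\leq CR/G$. The equation then gives $|c_{+}''|\leq CR$, and
interpolation gives $|c_{+}'|\leq CR/\sqrt{G}$. Thus $M\leq C(1+M/\sqrt{G})$, so $M\leq C$ for large $G$. We
conclude that in regime (a)
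\begin{equation}
|\Psi(z)|\leq C\sqrt{G}\,\jb{z}.\label{apa}
\end{equation}

These bounds allow us to read off $P$ from an approximate solution of the transposed problem. Suppose that
$\Phi=e^{-ikz}(X,Y,Z)^{T}$ satisfies $|\Phi|\leq C\jb{z}$ and
\begin{equation*}
-\Phi''+(V^{T}-k^{2})\Phi=f,\qquad |f|\leq CG^{-p-1}\jb{z}^{-3},
\end{equation*}
for some positive integer $p$. In regime (b) we require that $f$ have only a photon component. Suppose also that
$\Phi\to e^{-ikz}|1\rangle$ on the left and $\Phi\to(\alpha e^{-ikz}+\beta e^{ikz})|1\rangle$ on the right.
Integrating the derivatives of $\Phi^{T}\Psi'-\Phi'^{T}\Psi$ and of ${\rm Im}(\Phi^{\dagger}\Phi')$ yields
\begin{eqnarray*}
2ik(\alpha t-1)&=&\textstyle\int f^{T}\Psi\,dz,\\
k(|\alpha|^{2}-|\beta|^{2}-1)&=&\gamma\|Y\|^{2}+{\rm Im}\textstyle\int\Phi^{\dagger}f\,dz.
\end{eqnarray*}
Both integrals are $O(G^{-p})$, the first by Eq.~(\ref{apb}) or (\ref{apa}). Eliminating $|\alpha|$ and using
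$P\leq1$, we obtain
\begin{equation}
P=\frac{1}{1+|\beta|^{2}+\gamma\|Y\|^{2}/k}+O\Bigl(\frac{G^{-p}}{k}\Bigr)\label{P}
\end{equation}
for $k\geq G^{-p}$. For smaller $k$ this equation holds trivially.

We now construct such a $\Phi$ for every $p$, by an iteration of the superadiabatic type \cite{Ber}. Put
$D=-\partial_{z}^{2}+2ik\partial_{z}$ and $K=D-\delta$. The third row of the transposed problem is solved by
$Y=-KZ/G$, and the other two rows read
\begin{equation}
DX=s^{*}KZ,\qquad Z+sX=G^{-2}(K-i\gamma)KZ.\label{XZ}
\end{equation}
Let $b=\exp(-\int_{-\infty}^{z}s^{*}s'\rho^{-1}dx)$, so that $|b|^{2}=1/\rho$. For $X=b\varphi$, direct
differentiation gives
\begin{eqnarray}
&&DX+s^{*}K(sX)=\rho b\,(D+W)\varphi,\nonumber\\
&&W=\frac{|s'|^{2}}{\rho^{2}}-\delta\,\frac{|s|^{2}}{\rho}.\label{W}
\end{eqnarray}
This is the known dark-state potential \cite{DO,DGJO}, the sum of the geometric term and the detuning shift.
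Starting from $y_{0}=0$, we define successively
\begin{eqnarray}
(D+W)\varphi_{n}&=&h_{n}\equiv s^{*}Ky_{n}/(\rho b),\nonumber\\
Z_{n}&=&y_{n}-sb\varphi_{n},\nonumber\\
y_{n+1}&=&G^{-2}(K-i\gamma)KZ_{n}.\label{rec}
\end{eqnarray}
The first of these equations is solved in the Volterra form
\begin{eqnarray}
\varphi_{n}(z)&=&\varphi_{n}(-\infty)\nonumber\\
&+&\int_{0}^{\infty}\!\frac{e^{2ikx}-1}{2ik}\,(W\varphi_{n}-h_{n})(z-x)\,dx,\quad\label{vol}
\end{eqnarray}
with $\varphi_{0}(-\infty)=1$ and $\varphi_{n}(-\infty)=0$ for $n\geq1$. Let $\varphi$, $h$ and $Z$ be the sums over
$n\leq m$. The first of Eqs.~(\ref{XZ}) then holds exactly and the second telescopes. The residual is
$f=-Ge^{-ikz}y_{m+1}|0\rangle$.

To estimate it, say that a function has size $A$ if it and each of its derivatives are bounded by $CA\jb{z}$. Call
it localized if $\jb{z}$ can be replaced here by $\jb{z}^{-r}$ for every $r$. The operator $K$ multiplies sizes by
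at most $\jb{k}$. Multiplication by $s$ localizes a function and supplies a factor $\eta$, and $W$ is localized of
size $\eta^{2}$. The kernel in Eq.~(\ref{vol}) is bounded by $\min(x,1/k)\leq\jb{x}/\jb{k}$, and $z$ derivatives act
only on $W\varphi_{n}-h_{n}$. Gronwall's inequality, applied to each derivative in turn, therefore shows that a
localized source of size $A$ produces a solution of size $A/\jb{k}$. This holds uniformly as $k\to0$.

It follows that $\varphi_{0}-1$ has size $\eta^{2}$. By induction, for $n\geq1$ the functions $y_{n}$ and $Z_{n}$
are localized of size $\eta\epsilon^{n}$, $h_{n}$ is localized of size $\eta^{2}\jb{k}\epsilon^{n}$, and
$\varphi_{n}$ has size $\eta^{2}\epsilon^{n}$. Here
\begin{equation*}
\epsilon=\jb{k}(\jb{k}+\gamma)/G^{2}\leq CG^{-1/2}.
\end{equation*}
The choice $m=2p+3$ thus meets the conditions for Eq.~(\ref{P}). Letting $z\to+\infty$ in Eq.~(\ref{vol}) gives
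\begin{equation}
\beta=\frac{b(+\infty)F}{2ik},\qquad F=\int e^{-2ikz}(W\varphi-h)\,dz,\label{F}
\end{equation}
where $|b(+\infty)|=1$. The Fourier transform of a localized function decays faster than any power. The sizes just
found therefore imply, for every $r$,
\begin{eqnarray}
F&=&\eta^{2}\hat w+O\bigl(\eta^{2}[\eta^{2}+(1+\gamma)G^{-2}]\jb{k}^{-r}\bigr),\nonumber\\
\|Y\|&=&(\eta/G)\bigl[\|Ku\|+O\bigl(\jb{k}(\eta^{2}+\epsilon)\bigr)\bigr],\label{est}
\end{eqnarray}
with
\begin{equation*}
\hat w(k,\delta)=\int\bigl(|u'|^{2}-\delta|u|^{2}\bigr)e^{-2ikz}dz .
\end{equation*}
For the Gaussian mode $u=e^{-z^{2}}$ one finds $\hat w=\sqrt{\pi/2}\,(1-k^{2}-\delta)e^{-k^{2}/2}$.

We can now discuss the transmission. Let $N\to\infty$ at fixed $g$, $\gamma$ and $k$, so that $G=g/\eta$.
Equations (\ref{P}), (\ref{F}) and (\ref{est}) give
\begin{eqnarray}
1-P&=&\frac{1}{(N-1)^{2}}\biggl[\frac{|\hat w|^{2}}{4k^{2}}
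+\frac{\gamma\|u''-2iku'+\delta u\|^{2}}{g^{2}k}\biggr]\nonumber\\
&&+\,O(N^{-3}).\label{N2}
\end{eqnarray}
The two terms describe reflection and photon leakage. Both are smaller by a full power of $N$ than the failure
probability of Ref.~\cite{Mac}, although the cavity is now allowed to decay.

A large sample is not necessary. For every $N\geq2$ the same equations give
\begin{equation}
1-P\leq C\biggl[\frac{\eta^{4}}{k^{2}\jb{k}^{r}}+\frac{\gamma\eta^{2}\jb{k}^{2}}{G^{2}k}+\frac{G^{-p}}{k}\biggr].
\label{anyN}
\end{equation}
Take $\delta=0$ and increase $L$ at a fixed velocity and fixed physical rates. Then $k\propto L$ and
$G,\gamma\propto L^{2}$. The failure probability falls faster than any power of $1/L$ in regime (a), and it is
$O(1/L)$ in regime (b). As the adiabatic picture suggests, a single trapped atom makes a long smooth mode
transparent. The formula of Ref.~\cite{Mac} allows at most $P=9/16$ for $N=2$.

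Equation (\ref{N2}) is not uniform in the velocity. To examine this, we set $\gamma=0$ from here on and keep $g$
fixed. At resonance $\hat w(0,0)=\|u'\|^{2}>0$. For $N\to\infty$ with $Nk$ fixed, Eq.~(\ref{P}) then gives
\begin{equation}
P=\frac{k^{2}}{k^{2}+k_{c}^{2}}+o(1),\qquad k_{c}=\frac{\|u'\|^{2}}{2(N-1)}.\label{thr}
\end{equation}
Adding atoms lowers the threshold $k_{c}$, but atoms well below it are still reflected.

A detuning removes the threshold. Let $u$ be real and put $\delta_{0}=\|u'\|^{2}/\|u\|^{2}$. At $k=0$ the
recursion is real, so $F$ is a real continuous function of $\delta$. It equals
$\eta^{2}\|u\|^{2}(\delta_{0}-\delta)+O(\eta^{4})$ and therefore vanishes at some
$\delta_{*}=\delta_{0}+O(\eta^{2})$. Next, the $k$ derivative of the kernel in Eq.~(\ref{vol}) is bounded by
$x^{2}$, and $\partial_{k}K=2i\partial_{z}$. For $k\leq1$ the size estimates thus hold for the $k$ derivatives as
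well, with $\jb{z}^{2}$ in place of $\jb{z}$. Hence $\partial_{k}(F-\eta^{2}\hat w)=O(\eta^{4})$. Integrating from
$k=0$ at $\delta=\delta_{*}$ gives $F=\eta^{2}\hat w(k,\delta_{0})+O(\eta^{4}k)$. For $k\geq1$ this follows
directly from Eq.~(\ref{est}). Since $\hat w(k,\delta_{0})/k$ is bounded, we have throughout regime (a)
\begin{equation}
1-P=\frac{|\hat w(k,\delta_{0})|^{2}}{4k^{2}(N-1)^{2}}+O\Bigl(N^{-3}+\frac{G^{-p}}{k}\Bigr).\label{unif}
\end{equation}
The $N^{-2}$ law now extends down to wave numbers as small as any prescribed power of $1/N$. For the Gaussian mode
$\delta_{0}=1$, and the leading term is
\begin{equation*}
\frac{\pi k^{2}e^{-k^{2}}}{8(N-1)^{2}}\leq\frac{\pi}{8e(N-1)^{2}}<\frac{0.145}{(N-1)^{2}}.
\end{equation*}

No fixed real mode with bounded detuning has a better uniform rate. If it did, Eq.~(\ref{N2}) would give
$\hat w=0$ for all $k$ at a limit point $\delta$ of the detunings. This means $u'^{2}=\delta u^{2}$. At the maximum
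of $|u|$ this forces $\delta=0$, and then $u$ would be constant.

At one chosen velocity a real mode can do much better. Let $u$ be real and even, so that $b(+\infty)=1$ and
$\Phi^{*}(-z)$ is a second approximate solution. Its Wronskian with $\Phi(z)$ is $2ik\beta^{*}$ on the left and
$-2ik\beta$ on the right. The two values differ by $O(G^{-p})$, so ${\rm Im}\,F=O(G^{-p})$. Now fix a $k$ for which
$\int u^{2}\cos(2kz)\,dz\neq0$. By Eq.~(\ref{est}) and continuity, ${\rm Re}\,F$ vanishes at some
\begin{equation}
\delta=\frac{\int u'^{2}\cos(2kz)\,dz}{\int u^{2}\cos(2kz)\,dz}+O(N^{-1}).\label{one}
\end{equation}
At this detuning Eq.~(\ref{P}) gives $1-P=O(N^{-p/2})$, where $p$ can be chosen arbitrarily large. For the
Gaussian mode every $k$ is allowed, and $\delta=1-k^{2}+O(N^{-1})$.

Finally, we show that a complex mode reaches this accuracy at all velocities at once. We return to arbitrary $g$
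and $\eta\leq1$, and take
\begin{equation*}
u=e^{i\Theta(z)}\,{\rm sech}\,z,\qquad \Theta'=\nu,\qquad \delta=2.
\end{equation*}
We shall correct the local wave number $\nu$ order by order, as is done for pulse shapes in time-dependent control
\cite{DRAG}. The new difficulty is that one real function must serve all $k$. As in the theory of reflectionless
potentials \cite{KM}, we look for a single plane wave multiplied by polynomials in $k$.

Write $X=b\varphi$, $Z=-sb\zeta$ and $\lambda=G^{-2}$. By Eq.~(\ref{W}), Eqs.~(\ref{XZ}) become
\begin{equation}
(D+W)\varphi=-\frac{|s|^{2}}{\rho}\tilde K(\zeta-\varphi),\qquad \zeta-\varphi=\lambda\tilde K^{2}\zeta,\label{sys}
\end{equation}
where
\begin{eqnarray*}
\tilde K&=&-(\partial_{z}+\ell)^{2}+2ik(\partial_{z}+\ell)-2,\\
\ell&=&(sb)'/(sb)=(i\nu-\tanh z)/\rho,\\
W&=&|s|^{2}\rho^{-2}(\nu^{2}+\tanh^{2}z-2\rho).
\end{eqnarray*}
Note that $|s|$ and $\rho$ do not depend on $\nu$. Expand $\nu$, $\varphi$ and $\zeta$ in powers of $\lambda$, with
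coefficients $\nu^{(n)}$, $\varphi^{(n)}$ and $\zeta^{(n)}$. The lowest order is solved by
\begin{equation}
\nu^{(0)}=\sqrt{2\rho-\tanh^{2}z}\geq1,\qquad \varphi^{(0)}=\zeta^{(0)}=1,\label{nu0}
\end{equation}
for which $W$ vanishes identically.

Let ${\cal B}$ be the algebra of functions of $z$ that are bounded together with each derivative, uniformly in
$\eta$. The set $|s|^{2}{\cal B}$ is closed under differentiation, because $(|s|^{2})'=-2|s|^{2}\tanh z$. Integration
from $-\infty$ maps it into ${\cal B}$. We claim that every order can be solved with a real, $k$-independent
$\nu^{(n)}\in{\cal B}$, and with $\varphi^{(n)}$ and $\zeta^{(n)}$ polynomials in $k$ of degree at most $2n$ whose
coefficients lie in ${\cal B}$.

Assume this for all orders below $n$. The second of Eqs.~(\ref{sys}) expresses $\zeta^{(n)}-\varphi^{(n)}$ through
lower orders, as a polynomial of degree at most $2n$. The first then reads
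\begin{equation*}
D\varphi^{(n)}+\frac{2|s|^{2}}{\rho^{2}}\nu^{(0)}\nu^{(n)}=|s|^{2}\sum_{j=0}^{2n+1}H_{j}k^{j},
\end{equation*}
with known $H_{j}\in{\cal B}$. Insert $\varphi^{(n)}=\sum_{j=0}^{2n}v_{j}k^{j}$, with $v_{j}(-\infty)=0$ and
$v_{2n+1}=0$. Comparing powers of $k$ gives
\begin{eqnarray}
2iv_{j-1}'&=&v_{j}''+|s|^{2}H_{j},\qquad j=2n+1,\dots,1,\nonumber\\
\nu^{(n)}&=&\frac{\rho^{2}}{2\nu^{(0)}}\Bigl(H_{0}+\frac{v_{0}''}{|s|^{2}}\Bigr).\label{nun}
\end{eqnarray}
The first line determines each $v_{j}'\in|s|^{2}{\cal B}$ in descending order. The second then gives
$\nu^{(n)}\in{\cal B}$.

It remains to show that $\nu^{(n)}$ is real. Use only its real part in the mode function, which keeps $V$
Hermitian. Through order $\lambda^{n}$, the only error in Eqs.~(\ref{sys}) is then a term $-i\lambda^{n}J$ on the
left of the first equation. Here $J=2|s|^{2}\rho^{-2}\nu^{(0)}\,{\rm Im}\,\nu^{(n)}$ does not depend on $k$. The
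corresponding residual is $-i\lambda^{n}J\rho b\,e^{-ikz}|1\rangle$. Consider the Wronskian
\begin{equation*}
\Phi_{-k}^{\dagger}\Phi_{k}'-\Phi_{-k}'^{\dagger}\Phi_{k}
\end{equation*}
of the two solutions with wave numbers $\pm k$, which have the same energy. The phase $\Theta$ cancels in it except
through $\nu$, so its term of order $\lambda^{n}$ is $e^{-2ikz}Q$ with $Q$ a polynomial in $k$. Differentiating
the Wronskian and using $\rho|b|^{2}=1$ gives
\begin{equation*}
Q'-2ikQ=2iJ.
\end{equation*}
If $Q$ were nonzero, the left side would have positive degree in $k$, whereas the right side has degree zero.
Hence $Q=0$ and $J=0$. This completes the induction.

Now truncate all three series at order $m=p+1$. The residual of Eqs.~(\ref{sys}) is a finite sum of terms of order
$\lambda^{n}$ with $n>m$. Their degree in $k$ is at most $2n+1$ in the first equation, where they carry a factor
$|s|^{2}$. It is at most $2n$ in the second, whose residual enters $f$ multiplied by $Gsb$. Since
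$\lambda\jb{k}^{2}\leq C/G$, we find that $\Phi$ is bounded and $|f|\leq CG^{-m}\,{\rm sech}\,z$. The bounds on $u$
are uniform in $\eta$ and $G$, so Eq.~(\ref{P}) applies. Moreover $\varphi$ tends to a constant as $z\to+\infty$,
which means that $\beta=0$ for every $k$.

We have proved the following. For every $p$ there are constants $C_{p}$ and $G_{p}$ such that, for every $N\geq2$
and $G\geq G_{p}$, the lossless mode defined by Eqs.~(\ref{nu0}) and (\ref{nun}) has
\begin{equation}
1-P\leq\frac{C_{p}}{k\,G^{p}}=\frac{C_{p}}{\chi L\,(\kappa L)^{2p}(N-1)^{p/2}}\label{all}
\end{equation}
for all $0<k^{2}\leq G/2$. The phase depends on $p$, $\eta$ and $G$, but not on $k$. In particular
$1-P\leq C_{p}G^{-p/2}$ on the whole interval $G^{-p/2}\leq k\leq\sqrt{G/2}$. The same bound holds for every wave
packet with momenta in that interval, so no velocity selection is needed.

These results are asymptotic in $G$, and we have not evaluated the constants in the remainders. With cavity decay,
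the leakage term in Eq.~(\ref{N2}) remains at order $N^{-2}$. The detunings involved are of order
$\hbar/2\mu L^{2}$, about $2\pi\times58$~Hz for the mass of rubidium and $L=1\,\mu$m, so they call for narrow and
homogeneous transitions. We also leave open which resonator geometry would produce the phase profile (\ref{nu0}).
Equations (\ref{N2})--(\ref{one}) need only a Gaussian mode.

In conclusion, the passage of a slow excited atom through a cavity that holds ground-state atoms is controlled by
the shape of the mode. The failure probability is generically of order $N^{-3/4}$ for a rectangular mode and of
order $N^{-2}$ for a smooth one. A detuning removes the reflection of the slowest atoms. A suitable mode phase
suppresses both reflection and emission below any prescribed power of the collective coupling, uniformly over the
velocity range above and for any number of trapped atoms.

\end{document}
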